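\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\LL{\mathcal L}
\def\U{\mathcal U}
\def\en{\mathbb N}
\def\di{\,\mathrm d}
\DeclareMathOperator{\dd}{d}
\DeclareMathOperator{\wk}{wk}
\DeclareMathOperator{\wck}{wck}
\DeclareMathOperator{\ca}{ca}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\clust}{clust}
\newcommand{\wca}{\widetilde{\operatorname{ca}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Quantitative Dunford-Pettis properties: a short proof]
{A short proof of the quantitative Dunford-Pettis properties of
$\LL_1$ and $\LL_\infty$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ka\v{c}ena, Kalenda and Spurn\'y proved that $\LL_1$ spaces and $\LL_\infty$
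spaces have both the direct and the dual quantitative Dunford-Pettis property.
We derive all four assertions, with explicit constants, from one sliding hump
estimate for measures. The same estimate gives in a few lines the equality of
measures of weak non-compactness in $L^1$ spaces.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{Dunford-Pettis property} of a Banach space $X$ means that
$x_n^*(x_n)\to0$ whenever $(x_n)$ and $(x_n^*)$ are weakly null sequences in $X$
and $X^*$. The basic examples are the spaces $L^1(\mu)$ and $C(K)$, see
\cite{DP,gro}.

Ka\v{c}ena, Kalenda and Spurn\'y \cite{KKS} introduced two quantitative
strengthenings of this property. In each of them only one of the sequences is
weakly null, and $\limsup|x_n^*(x_n)|$ is estimated by a measure of weak
non-compactness of the other one. Their main result \cite[Theorem~5.9]{KKS} says
that $\LL_1$ spaces and $\LL_\infty$ spaces enjoy both strengthenings.

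The proof in \cite{KKS} has two separate branches. The first one shows that
measures of weak non-compactness coincide in $L^1(\mu)$, by means of subsequence
splitting and an analysis of $\ell_1$-sums, and combines this with the classical
Dunford-Pettis property of $L^1(\mu)$. The second one uses a quantitative Egoroff
theorem and the description of weakly compact sets by uniform integrability.
The results are then transferred using the structure theory of $\LL_p$ spaces.
The passage between the various forms of the two properties relies on the
quantitative Krein theorem and, through \cite{KPS}, on the quantitative
Rosenthal theorem \cite{behrends}. The first branch was later extended to
preduals of JBW$^*$-triples in \cite{HKPP}, and further spaces with both
properties were found in \cite{KS-schur}. We are not aware of an earlier
simplification of the original proof.

The proof given here uses none of the results just listed, nor any other result
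of \cite{KKS}. Both branches are replaced by one inequality
(Proposition~\ref{p:CK}). Its right-hand side has two summands, and one of them
vanishes as soon as one of the sequences is weakly null. The inequality is carried
over to $\LL_1$ and $\LL_\infty$ spaces directly from their definition. The only
tools are the theorems of Hahn-Banach and Banach-Alaoglu, the Riesz representation
theorem and basic measure theory.

The individual devices are classical. The sliding hump is the method behind the
theorems of Schur and Vitali-Hahn-Saks (cf.\ \cite[Chapter~VII]{diestel}). Our way
of making sets disjoint goes back at least to \cite{KP} and appears also in
\cite[Proposition~7.1]{KKS} and in \cite{KS-rdpp}, which are the closest
predecessors of Lemma~\ref{l:hump}. The saving comes from choosing the signs of the
humps one by one, \emph{after} fixing the measure from which the distance is to be
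estimated. No lower $\ell_1$-estimate is then needed. Lemma~\ref{l:centre} is a
variation on \v{S}mulyan's diagonal argument (for related quantitative statements
see \cite{AC,KPS}), and Lemma~\ref{l:local} is a form of the usual compactness
argument from \cite{LP,LR}.

The text is arranged in the following way.

Section~\ref{s:pre} fixes the notation and states the theorem.

Sections~\ref{s:CK} and~\ref{s:Lp} contain its entire proof.

The last two sections are complements. In Section~\ref{s:other} we check that
all the other formulations of the two properties follow. In Section~\ref{s:L1} we
deduce the equality of measures of weak non-compactness in $L^1(\mu)$.

\section{Preliminaries}\label{s:pre}

The scalars are real or complex; the proofs are the same in both cases. Operators
are bounded and linear, and $B_X$ is the closed unit ball of $X$. Statements of
\cite{KKS} are numbered as in the arXiv version.

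\subsection{Quantities related to sets and sequences}
Let $X$ be a Banach space. For a bounded sequence $(x_n)$ in $X$ let $\clust(x_n)$
be the set of its weak$^*$ cluster points in $X^{**}$. For a nonempty bounded set
$A\subset X$ put
\begin{align*}
\wk_X(A)&=\sup\{\dd(G,X): G\in\overline{A}^{w^*}\subset X^{**}\},\\
\wck_X(A)&=\sup\{\dd(\clust(x_n),X): (x_n)\text{ is a sequence in }A\},
\end{align*}
where $\dd$ denotes the ordinary distance. Clearly $\wck_X(A)\le\wk_X(A)$. If
$A=\{x_n:n\in\en\}$, we write $\wk_X(x_n)$ and $\wck_X(x_n)$. The subscript is
omitted when the space is clear. We also set
\[
r(x_n)=\sup_{x^*\in B_{X^*}}\limsup_n|x^*(x_n)|=\sup\{\|G\|:G\in\clust(x_n)\}.
\]
The two expressions agree since, by weak$^*$ compactness, the cluster points of
$(x^*(x_n))$ are exactly the numbers $G(x^*)$, $G\in\clust(x_n)$. Thus $r(x_n)=0$
if and only if $(x_n)$ is weakly null. The closure of a sequence consists of its
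terms and its cluster points, so
\begin{equation}\label{e:wkr}
\wk(x_n)\le r(x_n).
\end{equation}
For any operator $T:X\to Y$ we have
\begin{equation}\label{e:op}
r(Tx_n)\le\|T\|\,r(x_n),\qquad \wk_Y(TA)\le\|T\|\wk_X(A).
\end{equation}
The first inequality is obvious. The second one holds because
$\overline{TA}^{w^*}=T^{**}(\overline{A}^{w^*})$.

\subsection{The two properties and the theorem}
A Banach space $X$ has the \emph{direct quantitative Dunford-Pettis property} if
there is $C>0$ such that
\begin{equation}\label{e:direct}
\limsup|x_n^*(x_n)|\le C\wk_{X^*}(x_n^*)
\end{equation}
for all weakly null sequences $(x_n)$ in $B_X$ and all bounded sequences $(x_n^*)$
in $X^*$. It has the \emph{dual quantitative Dunford-Pettis property} if there is
$C>0$ such that
\begin{equation}\label{e:dual}
\limsup|x_n^*(x_n)|\le C\wk_{X}(x_n)
\end{equation}
for all bounded sequences $(x_n)$ in $X$ and all weakly null sequences $(x_n^*)$ in
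$B_{X^*}$. These are the conditions (iii) of \cite[Theorems 5.4 and 5.5]{KKS}.

Let $\lambda\ge1$. We call $X$ an \emph{$\LL_{p,\lambda}$ space} if each of its
finite-dimensional subspaces lies in a finite-dimensional subspace $F\subset X$
whose Banach-Mazur distance to $\ell_p^{\dim F}$ is at most $\lambda$. If this
holds for some $\lambda$, then $X$ is an \emph{$\LL_p$ space}.

We will prove \cite[Theorem~5.9]{KKS} in the following explicit form.

\begin{thm}\label{t:main}
Let $X$ be an $\LL_{p,\lambda}$ space, where $p=1$ or $p=\infty$. Then $X$
satisfies both \eqref{e:direct} and \eqref{e:dual} with $C=2\lambda$. Moreover,
one can take $C=\lambda$ in \eqref{e:direct} if $p=\infty$, and in \eqref{e:dual}
if $p=1$.
\end{thm}

\section{Quantification for functions and measures}\label{s:CK}

We begin with the sliding hump estimate. By a \emph{space of measures} on a
$\sigma$-algebra $\Sigma$ we mean a closed subspace of the space of all
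scalar-valued $\sigma$-additive measures on $\Sigma$ with the variation norm.
Both $C(K)^*$ and $L^1(\mu)$ are such spaces.

\begin{lemma}\label{l:hump}
Let $(\mu_n)$ be a bounded sequence in a space $M$ of measures on $\Sigma$. Let
$E_n\in\Sigma$ satisfy $\lim_n|\mu_j|(E_n)=0$ for each $j\in\en$. Then
\[
\limsup|\mu_n|(E_n)\le\wck_M(\mu_n).
\]
\end{lemma}

\begin{proof}
Let $c$ be the left-hand side. After passing to a subsequence we have
$|\mu_n|(E_n)\to c$ and $|\mu_j|(E_n)\le2^{-n}$ for $j<n$. Hence
$|\mu_n|(\bigcup_{k>n}E_k)\le2^{-n}$. The sets
$D_n=E_n\setminus\bigcup_{k>n}E_k$ are pairwise disjoint and
$|\mu_n|(D_n)\to c$.

Fix $\nu\in M$ and put $\nu_n=\mu_n-\nu$. By disjointness
$|\nu|(\bigcup_{k\ge n}D_k)\to0$, so
\[
|\nu_n|(D_n)\to c\quad\text{and}\quad|\nu_n|\Bigl(\bigcup_{k>n}D_k\Bigr)\to0.
\]
Take measurable functions $h_n$ with $|h_n|=\chi_{D_n}$ and
$\int h_n\di\nu_n=|\nu_n|(D_n)$. Since $\max\{|a+b|,|a-b|\}\ge|b|$ for any scalars
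$a,b$, we can successively choose signs $s_n=\pm1$ such that
\[
\Bigl|\int\sum_{k\le n}s_kh_k\di\nu_n\Bigr|\ge|\nu_n|(D_n),\qquad n\in\en.
\]
The function $h=\sum_k s_kh_k$ satisfies $|h|\le1$, so it defines an element of
$B_{M^*}$, and
\[
\Bigl|\int h\di\nu_n\Bigr|\ge|\nu_n|(D_n)-|\nu_n|\Bigl(\bigcup_{k>n}D_k\Bigr)\to c.
\]
If $G\in\clust(\mu_n)$, then $(G-\nu)(h)$ is a cluster point of the sequence
$(\int h\di\nu_n)$, and therefore $\|G-\nu\|\ge c$. As $G$ and $\nu$ were
arbitrary, $\dd(\clust(\mu_n),M)\ge c$.
\end{proof}

The next inequality is the common source of all four assertions of the theorem.

\begin{prop}\label{p:CK}
Let $K$ be a compact Hausdorff space and let $(f_n)$ and $(\mu_n)$ be bounded
sequences in $C(K)$ and $C(K)^*$, respectively. Then
\[
\limsup|\mu_n(f_n)|\le r(f_n)\sup_n\|\mu_n\|+\wk(\mu_n)\sup_n\|f_n\|.
\]
\end{prop}

\begin{proof}
Let $a>r(f_n)$ and $E_n=\{t\in K:|f_n(t)|>a\}$. Testing on Dirac measures we see
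that each $t\in K$ belongs to only finitely many of the sets $E_n$. Hence
$\lim_n|\mu_j|(E_n)=0$ for each $j$, by the dominated convergence theorem. Since
\[
|\mu_n(f_n)|\le a\|\mu_n\|+\|f_n\|\cdot|\mu_n|(E_n),
\]
it remains to apply Lemma~\ref{l:hump} and to let $a$ decrease to $r(f_n)$.
\end{proof}

In the space $\ell_\infty(\Gamma)$ the quantity $r$ is controlled by $\wk$, up to
a subsequence and a translation.

\begin{lemma}\label{l:centre}
For each bounded sequence $(f_n)$ in $\ell_\infty(\Gamma)$ there are a subsequence
$(f_{n_k})$ and $f\in\ell_\infty(\Gamma)$ with $r(f_{n_k}-f)\le2\wk(f_n)$.
\end{lemma}

\begin{proof}
The linear span $H$ of $(f_n)$ is separable, so there is a countable set
$\Gamma_0\subset\Gamma$ such that the restriction operator
$R:\ell_\infty(\Gamma)\to\ell_\infty(\Gamma_0)$ is isometric on $H$. Using the
Hahn-Banach theorem in each coordinate, extend $(R|_H)^{-1}$ to an operator
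$S:\ell_\infty(\Gamma_0)\to\ell_\infty(\Gamma)$ with $\|S\|\le1$. Choose a
subsequence such that $(Rf_{n_k})$ converges pointwise on $\Gamma_0$, say to $g$.

Any $G\in\clust(Rf_{n_k})$ agrees with $g$ on the coordinate functionals. So for
each $u\in\ell_\infty(\Gamma_0)$ we have $\|g-u\|\le\|G-u\|$, whence
$\|G-g\|\le2\|G-u\|$. This shows that $r(Rf_{n_k}-g)\le2\wk(Rf_n)$. Since
$f_{n_k}-Sg=S(Rf_{n_k}-g)$, it follows from \eqref{e:op} that $f=Sg$ works.
\end{proof}

\section{Quantification for $\LL_1$ and $\LL_\infty$ spaces}\label{s:Lp}

Throughout this section $X$ is a nonzero $\LL_{p,\lambda}$ space. We set
$(Z,W)=(X,X^*)$ if $p=\infty$ and $(Z,W)=(X^*,X)$ if $p=1$. The duality between
$Z$ and $W$ is denoted by $\ip zw$.

\begin{lemma}\label{l:local}
There are a set $\Gamma$ and operators $U:Z\to\ell_\infty(\Gamma)$ and
$V:W\to\ell_\infty(\Gamma)^*$ such that $\|U\|\|V\|\le\lambda$ and
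$(Vw)(Uz)=\ip zw$ for $z\in Z$, $w\in W$.
\end{lemma}

\begin{proof}
Let $I$ be the family of all finite-dimensional subspaces $F\subset X$ admitting an
isomorphism $T_F$ onto $\ell_p^{\dim F}$ with $\|T_F\|\le1$ and
$\|T_F^{-1}\|\le\lambda$. Each finite subset of $X$ lies in some $F\in I$, so there
is an ultrafilter $\U$ on $I$ containing all the sets $\{F\in I:x\in F\}$,
$x\in X$. The space of bounded families $f=(f_F)_{F\in I}$, where
$f_F\in\ell_\infty^{\dim F}$, has the form $\ell_\infty(\Gamma)$.

If $p=\infty$, extend $T_F$ by the Hahn-Banach theorem to an operator
$\widetilde T_F:X\to\ell_\infty^{\dim F}$ of norm at most one, and put
\[
Ux=(\widetilde T_Fx)_{F\in I},\qquad (Vx^*)(f)=\lim_{\U}x^*(T_F^{-1}f_F).
\]
If $p=1$, identify $\ell_\infty^{\dim F}$ with the dual of $\ell_1^{\dim F}$ and put
\[
Ux^*=(x^*\circ T_F^{-1})_{F\in I},\qquad (Vx)(f)=\lim_{\U}f_F(T_Fx),
\]
the last limit being taken over those $F$ which contain $x$. In both cases $U$ and
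$V$ are linear and $\|U\|\|V\|\le\lambda$. The expression whose limit is
$(Vw)(Uz)$ equals $x^*(x)$ whenever $x\in F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $(z_n)$ and $(w_n)$ be bounded sequences in $Z$ and $W$. Put $f_n=Uz_n$ and
$\mu_n=Vw_n$, so that $\ip{z_n}{w_n}=\mu_n(f_n)$. Proposition~\ref{p:CK} is
applicable, as $\ell_\infty(\Gamma)=C(\beta\Gamma)$.

Suppose that $(z_n)$ is a weakly null sequence in $B_Z$. Then $r(f_n)=0$, and the
proposition together with \eqref{e:op} gives
\[
\limsup|\ip{z_n}{w_n}|\le\|U\|\wk(\mu_n)\le\lambda\wk_W(w_n).
\]
This is \eqref{e:direct} if $p=\infty$ and \eqref{e:dual} if $p=1$.

Suppose now that $(w_n)$ is a weakly null sequence in $B_W$. Passing to a
subsequence does not increase $\wk$, so we may assume that $|\ip{z_n}{w_n}|$
converges. Take $(f_{n_k})$ and $f$ from Lemma~\ref{l:centre}. The sequence
$(\mu_n)$ is weakly null, hence $\mu_n(f)\to0$ and $\wk(\mu_n)=0$. The proposition
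and \eqref{e:op} give
\[
\lim_n|\ip{z_n}{w_n}|=\lim_k|\mu_{n_k}(f_{n_k}-f)|
\le\|V\|\,r(f_{n_k}-f)\le2\lambda\wk_Z(z_n).
\]
This is \eqref{e:dual} if $p=\infty$ and \eqref{e:direct} if $p=1$.
\end{proof}

\section{Other forms of the two properties}\label{s:other}

In \cite[Theorems 5.4 and 5.5]{KKS} each of the two properties is described by a
list of equivalent conditions. To be independent of these equivalences, we check
that \eqref{e:direct} and \eqref{e:dual} imply every condition on the respective
list. The arguments are routine; the one for $\ca_{\rho^*}$ is taken from
\cite{KKS}.

For a bounded sequence $(x_n)$ in a Banach space $X$ and an operator $T:X\to Y$ put
$\wk(T)=\wk_Y(TB_X)$ and
\begin{gather*}
\ca(x_n)=\inf_n\sup_{k,l\ge n}\|x_k-x_l\|,\qquad
\delta(x_n)=\sup_{x^*\in B_{X^*}}\ca(x^*(x_n)),\\
\cc(T)=\sup\{\ca(Tu_n):(u_n)\text{ is weakly Cauchy in }B_X\},\\
\ca_\rho(x_n)=\sup_L\,\inf_n\sup_{k,l\ge n}\sup_{x^*\in L}|x^*(x_k-x_l)|,
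\end{gather*}
where $L$ runs through the weakly compact subsets of $B_{X^*}$. For sequences in
$X^*$ the quantity $\ca_{\rho^*}$ is defined in the same way using weakly compact
subsets of $B_X$. A tilde indicates the infimum over all subsequences.

\begin{prop}\label{p:other}
Let $X$ and $Y$ be Banach spaces.
\begin{itemize}
\item[(i)] If $X$ satisfies \eqref{e:direct}, then for each $T:X\to Y$ and each
bounded sequence $(x_n^*)$ in $X^*$
\begin{gather*}
\cc(T)\le2C\wk(T^*)\le4C\wk(T),\\
\ca_{\rho^*}(x_n^*)\le(2C+1)\delta(x_n^*),\qquad
\wca_{\rho^*}(x_n^*)\le4(2C+1)\wk(x_n^*).
\end{gather*}
\item[(ii)] If $X$ satisfies \eqref{e:dual}, then for each $T:Y\to X$ and each
bounded sequence $(x_n)$ in $X$
\begin{gather*}
\cc(T^*)\le2C\wk(T),\\
\ca_{\rho}(x_n)\le(2C+1)\delta(x_n),\qquad
\wca_{\rho}(x_n)\le4(2C+1)\wk(x_n).
\end{gather*}
\end{itemize}
\end{prop}

\begin{proof}
(i) We prove the four inequalities in turn. If $t<\cc(T)$, there are a weakly
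Cauchy sequence $(x_n)$ in $B_X$, indices $k_n,l_n\ge n$ and $y_n^*\in B_{Y^*}$
with $|(T^*y_n^*)(x_{k_n}-x_{l_n})|>t$. The vectors $\frac12(x_{k_n}-x_{l_n})$ form
a weakly null sequence in $B_X$, so $t\le2C\wk(T^*)$ by \eqref{e:direct}.

The second inequality is a quantitative Gantmacher theorem (cf.\ \cite{AC}). Each
point of the weak$^*$ closure of $T^*B_{Y^*}$ in $X^{***}$ has the form $T^{***}G$
with $G\in B_{Y^{***}}$. Put $y^*=G|_Y$. Then $G-y^*$ vanishes on $Y$ and has norm
at most $2$, so
\[
|(G-y^*)(T^{**}x^{**})|\le2\dd(T^{**}x^{**},Y)\le2\wk(T),\qquad x^{**}\in B_{X^{**}}.
\]
Thus $\|T^{***}G-T^*y^*\|\le2\wk(T)$, and so $\wk(T^*)\le2\wk(T)$.

Let $t<\ca_{\rho^*}(x_n^*)$. By the Eberlein-\v{S}mulyan theorem there are
differences $u_n^*=x_{k_n}^*-x_{l_n}^*$ with $k_n,l_n\ge n$ and a sequence $(x_n)$
in $B_X$, weakly convergent to some $x$, such that $|u_n^*(x_n)|>t$. By
\eqref{e:wkr} we have $\wk(u_n^*)\le r(u_n^*)\le\delta(x_n^*)$. Therefore
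\[
t\le\limsup|u_n^*(x_n-x)|+\limsup|u_n^*(x)|\le(2C+1)\delta(x_n^*).
\]

Finally, embed $X^*$ isometrically into some $\ell_\infty(\Gamma)$. This preserves
$\delta$ and does not increase $\wk$. Lemma~\ref{l:centre} yields a subsequence with
$\delta(x_{n_k}^*)\le2r(x_{n_k}^*-f)\le4\wk_{X^*}(x_n^*)$, and we apply the third
inequality to it.

(ii) Repeat the first, third and fourth arguments with the roles of $X$ and $X^*$
exchanged. In the first one, $T^*y_n^*$ is replaced by $Ty_n$ with $y_n\in B_Y$.
\end{proof}

\begin{remark}
The constants obtained in \cite{KKS} for the classical spaces are recovered as
well. The space $L^1(\mu)$ is an $\LL_{1,\lambda}$ space for every $\lambda>1$, so
it satisfies \eqref{e:direct} with $C=2$ and \eqref{e:dual} with $C=1$. The former
gives $\cc(T)\le4\wk(T^*)$ for operators on $L^1(\mu)$, as in
\cite[Corollary~9.5]{KKS}. The latter shows that any isometric predual of
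$L^1(\mu)$ satisfies \eqref{e:direct} with $C=1$, so $\cc(T)\le2\wk(T^*)$ for
operators on it, as in \cite[Theorem~8.1]{KKS}. Lastly, apply
Proposition~\ref{p:CK} to differences $f_{k_n}-f_{l_n}$, $k_n,l_n\ge n$, and to
measures from a weakly compact subset of $B_{C(K)^*}$. This gives
$\ca_\rho(f_n)\le\delta(f_n)$ in $C(K)$, the nontrivial half of
\cite[Theorem~9.4]{KKS}.
\end{remark}

\section{Measures of weak non-compactness in $L^1$ spaces}\label{s:L1}

The De Blasi measure $\omega(A)$ of a bounded set $A\subset X$ is the infimum of
those $c>0$ for which $A\subset L+cB_X$ with $L$ weakly compact. The following
result is \cite[Theorem~7.5]{KKS}. We did not need it above, but it is another
direct consequence of Lemma~\ref{l:hump}. The choice of the functions $u_n$ below
is borrowed from the standard construction of disjoint sequences in Banach
lattices (cf.\ \cite{AB}).

\begin{thm}
Let $\mu$ be any non-negative measure and let $A$ be a nonempty bounded subset of
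$X=L^1(\mu)$. Then $\omega(A)=\wk_X(A)=\wck_X(A)$.
\end{thm}

\begin{proof}
If $A\subset L+cB_X$ with $L$ weakly compact, then
$\overline{A}^{w^*}\subset L+cB_{X^{**}}$. Hence
$\wck(A)\le\wk(A)\le\omega(A)$. It remains to show that $\wck(A)\ge c$ whenever
$0<c<\omega(A)$.

For a non-negative $u\in X$ the set $L_u=\{g\in X:|g|\le u\}$ is weakly compact.
Indeed, it is the image of the weakly compact set
$\{h\in L^2(u\di\mu):|h|\le1\}$ under the operator $h\mapsto hu$. So we can
inductively choose $f_n\in A$ such that
\[
\dd(f_n,L_{u_n})>c,\qquad\text{where }u_n=n\sum_{j<n}|f_j|.
\]
Put $E_n=\{|f_n|>u_n\}$. Since $f_n-f_n\chi_{E_n}\in L_{u_n}$, we have
$\int_{E_n}|f_n|\di\mu>c$. On the other hand,
$\int_{E_n}|f_j|\di\mu\le\frac1n\|f_n\|$ for $j<n$. Lemma~\ref{l:hump}, applied to
the measures $f_n\di\mu$, gives $\wck(A)\ge c$.
\end{proof}

\end{document}
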